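\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cp}{cp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Open problem}

\title{Polar regions of $k$-tilings of the Aztec diamond\\ for every interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-tiling of the Aztec diamond is a $k$-tuple of domino tilings, weighted by a factor $t$ for each pair of coupled dominos. Its arctic curve was known only for $t=0,1,\infty$. For every $k$ and every $t>0$ we prove that the four polar regions of each color have a deterministic limit, and we compute it. Two of the four bounding arcs are ellipses and the other two are explicit rational curves. The limit does not depend on the color. We also show that for $t\ne1$ the differences between the height functions of the colors have exponential tails, uniformly in the rank.
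\end{abstract}

\section{Introduction}

The Aztec diamond of rank $m$ is the union of the unit lattice squares contained in $\{|x|+|y|\le m+1\}$. It has $2^{\binom{m+1}{2}}$ domino tilings \cite{EKLP}. In a typical one, each of the four corners carries a large brickwork of identical dominos, called a polar region. These regions are described by the arctic circle theorem.

\begin{thm}[\cite{JPS,CEP}]
After scaling by $1/m$, the polar regions of a uniformly random tiling converge in probability to the four components of $\{|x|+|y|\le1,\ x^2+y^2>\frac12\}$.
\end{thm}

Corteel, Gitlin and Keating \cite{CGK} introduced an interacting version of this model, related to the LLT polynomials \cite{LLT}. A $k$-tiling $\bm T=(T_1,\dots,T_k)$ consists of $k$ tilings, and $T_c$ is said to have color $c$. Let $\cp(\bm T)$ be the number of pairs of coupled dominos in their purple-gray model, recalled in Section \ref{sec:tilings}, and let $2v(\bm T)$ be the number of vertical dominos. For $t,\alpha>0$ we consider the measure
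\[
\PP_{t,\alpha}(\bm T)\ \propto\ t^{\cp(\bm T)}\alpha^{v(\bm T)} .
\]
The main case is $\alpha=1$, but our proof needs all $\alpha$.

At $t=1$ the colors are independent. In \cite{CGK} the partition function is computed for all $t$, and the arctic curve is found for $t=0$ and $t\to\infty$ through a bijection with single tilings. The remaining values of $t$ are posed there as an open problem, together with the conjecture that all colors have the same curve. Since then, Keating and Nicoletti \cite{KN} have given a shuffling algorithm and simulations for general $t$. Aggarwal, Borodin and Wheeler \cite{ABW} have found a local limit of related LLT measures, expected to describe the tangency points. We know of no result on the arctic curve for $t\ne0,1,\infty$.

We determine the polar regions for all $t$. Put
\[
\kappa=\begin{cases}1,&t\le1,\\ k,&t>1,\end{cases}
\qquad
\gamma(z)=\frac1\kappa\sum_{j=0}^{\kappa-1}\frac1{t^jz-1},
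\qquad
\beta(z)=\frac1\kappa\sum_{j=0}^{\kappa-1}\frac{\alpha t^jz}{1+\alpha t^jz},
\]
and
\begin{equation}\label{eq:L}
\ell(a,b;z)=a\gamma(z)+b\beta(z),\qquad L(a,b)=L_{t,\alpha}(a,b)=\inf_{z>1}\ell(a,b;z).
\end{equation}
Inside the open diamond $AD_\infty=\{|x|+|y|<1\}$ define
\[
\N_{t,\alpha}=\Big\{(x,y)\in AD_\infty:\ y>L_{t,\alpha}\Big(\frac{1+x-y}2,\frac{1-x+y}2\Big)\Big\}.
\]
Let $\phi(x,y)=(y,x)$ and $\phi'(x,y)=(-y,-x)$. We say that an event has \emph{overwhelming probability} if it fails with probability $O(m^{-n})$ for every $n$.

\begin{thm}\label{thm:main}
Fix $k\ge2$ and $t,\alpha>0$. Under $\PP_{t,\alpha}$, the north, east, west and south polar regions of each color, scaled by $1/m$, converge respectively to
\[
\N_{t,\alpha},\qquad \phi\big(\N_{1/t,\,1/\alpha}\big),\qquad \phi'\big(\N_{t,\,t^{1-k}/\alpha}\big),\qquad -\N_{1/t,\,t^{k-1}\alpha}.
\]
More precisely, let $P_m$ be one of these scaled regions, let $P$ be its stated limit, and let $K\subset AD_\infty$ be a compact set disjoint from $\partial P$. Then $P_m\cap K=P\cap K$ with overwhelming probability.
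\end{thm}

The arc bounding $\N_{t,\alpha}$ has the rational parametrization
\begin{equation}\label{eq:param}
y=\frac{\gamma\beta'-\beta\gamma'}{\beta'-\gamma'},\qquad x=y+\frac{\beta'+\gamma'}{\beta'-\gamma'},\qquad 1<z<\infty .
\end{equation}
For $t\le1$ it is an arc of the ellipse $(1+\alpha)x^2+(1+\alpha^{-1})y^2=1$. So for $\alpha=1$ and $0<t<1$, the north and west arcs lie on
\[
x^2+y^2=\tfrac12\qquad\text{and}\qquad(1+t^{k-1})x^2+(1+t^{1-k})y^2=1 .
\]
In particular the north arc does not move at all as $t$ runs over $(0,1]$. The east and south arcs come from \eqref{eq:param} with $\kappa=k$.

Our second result compares the colors everywhere in the diamond. Let $h_c(\sigma,r)$ be the number of squares on the diagonal slice $\sigma$, in rows $r$ and above, that $T_c$ covers by a domino of type I or IV (see Section \ref{sec:tilings}). Up to an affine change of normalization, this is the height function of $T_c$.

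\begin{thm}\label{thm:colors}
Let $t\ne1$. For all $m,\alpha,\sigma,r$ and every integer $d\ge1$,
\[
\PP_{t,\alpha}\Big(\max_ch_c(\sigma,r)-\min_ch_c(\sigma,r)>(k-1)d\Big)\le k\min(t,1/t)^d .
\]
\end{thm}

Thus with probability tending to $1$ the $k$ height functions are everywhere within $O(\log m)$ of each other, and every subsequential limit shape is common to all colors.

One part of the picture is not settled here. For $t\neq1$, simulations show cusps along one side of the diamond \cite{CGK,KN}. They do not bound polar regions, and we do not compute them (see Section \ref{sec:open}).

The model is not known to be determinantal, and the proof does not use correlation kernels. We add a test path above the tiling, or $k$ test paths bound together when $t>1$, and compute the new partition function exactly. This is in the spirit of the tangent method of Colomo and Sportiello \cite{CS}, which Aggarwal \cite{Agg} made rigorous for the ice model. The resulting identity is an analogue of one of Rains \cite{Rains} for last passage percolation, which Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} used to bound upper tails. Theorem \ref{thm:colors} comes from exchanging two colors along loops. Such exchanges were used for LLT polynomials by Keating \cite{Kea}, and related deformed loop weights appear in \cite{DKOPT}. What we add is the use of all $k$ cyclically adjacent pairs of colors at once.

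The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:tilings} defines the model and reduces Theorem \ref{thm:main} to the north region.
\item Section \ref{sec:ribbon} rewrites the model with ribbon operators and proves the test path identity.
\item Section \ref{sec:colors} proves Theorem \ref{thm:colors}, and shows that for $t>1$ the top particles of the $k$ colors stay together.
\item Sections \ref{sec:small} and \ref{sec:large} bound the top particles from above, for $t\le1$ and $t>1$.
\item Section \ref{sec:arctic} proves the matching lower bound and Theorem \ref{thm:main}.
\item Section \ref{sec:open} lists open problems.
\end{itemize}
Throughout, $k\ge2$. The letter $C$ denotes a constant that may change from line to line and may depend on any fixed parameter, but not on $m$.

\section{Domino tilings of the Aztec diamond}\label{sec:tilings}

\subsection{The model}

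The square $[i,i+1]\times[r,r+1]$ lies in \textbf{row} $r$ and on \textbf{slice} $\sigma=r-i+m\in\{0,\dots,2m\}$. It is gray if $\sigma$ is even and white otherwise. A domino has \textbf{type} I, II, III or IV if its white square is respectively to the left of, below, to the right of, or above its gray square.

Any two tilings are connected by flips \cite{EKLP}, and a flip exchanges a pair of types I, III with a pair of types II, IV. Comparing with the horizontal tiling, every tiling satisfies
\begin{equation}\label{eq:counts}
\#\mathrm{I}=\#\mathrm{III},\qquad\#\mathrm{II}=\#\mathrm{IV},\qquad\#\mathrm{I}+\#\mathrm{II}=\tbinom{m+1}2 .
\end{equation}
So $v(\bm T)$ is the number of dominos of type IV in $\bm T$.

Two dominos of colors $c<c'$ are \textbf{coupled} if they have the same gray square and their types, in this order, are
\[
(\mathrm{IV},\mathrm{I}),\quad(\mathrm{I},\mathrm{II}),\quad(\mathrm{II},\mathrm{II})\quad\text{or}\quad(\mathrm{IV},\mathrm{II}).
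\]
The measure $\PP_{t,\alpha}$ is the purple-gray model of \cite{CGK} with $x_i=\alpha$ and $y_j=1$.

The \textbf{north polar region} of a tiling $T$ is the part above its highest Schr\"oder path. Explicitly, a domino belongs to it if it has type III and all higher gray squares on the slice of its gray square are also covered by type III. The east, west and south polar regions of $T$ are the images under $\phi$, $\phi'$ and $-\mathrm{id}$ of the north polar regions of $\phi T$, $\phi'T$ and $-T$.

\subsection{Symmetries}

The first part of the next lemma is essentially \cite[Lemma 6.1]{CGK}.

\begin{lem}\label{lem:sym}
The reflection $\phi$ maps $\PP_{t,\alpha}$ to $\PP_{1/t,1/\alpha}$. The reflection $\phi'$, combined with reversing the order of the colors, maps $\PP_{t,\alpha}$ to $\PP_{t,t^{1-k}/\alpha}$.
\end{lem}

\begin{proof}
Both reflections preserve the shading. The first exchanges I with II and III with IV. The second exchanges I with IV and II with III. By \eqref{eq:counts}, both replace $v$ by $k\binom{m+1}2-v$.

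Fix a gray square and colors $c<c'$, whose dominos there have types $X$ and $Y$. If $Y\in\{\mathrm I,\mathrm{II}\}$, the pair is coupled in exactly one of $\bm T$ and $\phi\bm T$. Otherwise it is coupled in neither. So $\phi$ replaces $\cp$ by $\binom k2\binom{m+1}2-\cp$.

After the second map, the pair is coupled exactly when $(X,Y)=(\mathrm{IV},\mathrm I)$, or $X=\mathrm{III}$ and $Y\ne\mathrm{II}$. Its contribution therefore changes by $\one_{X=\mathrm{III}}-\one_{Y=\mathrm{II}}$. Summing and using \eqref{eq:counts}, we find that $\cp$ changes by $\binom k2\binom{m+1}2-(k-1)v$. Both claims follow.
\end{proof}

Since $\phi\phi'=-\mathrm{id}$, it suffices to prove Theorem \ref{thm:main} for the north region, for all $t$ and $\alpha$.

\section{Ribbon operators}\label{sec:ribbon}

\subsection{Defining the operators}

A \textbf{Maya diagram} is a set $S\subset\Z$ that contains all sufficiently negative integers and no sufficiently large ones. Its elements are called particles. The site $p=kr+c$, with $c\in\{1,\dots,k\}$, has row $r$ and color $c$. Let $\rho_c(S)$ be the row of the top particle of color $c$, and let $\Omega=\Z_{\le0}$.

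Put $q=\sqrt t$. On the space with orthonormal basis $|S\rangle$ define
\[
u_p|S\rangle=q^{|S\cap(p,p+k)|}\,\big|S\cup\{p+k\}\setminus\{p\}\big\rangle\qquad\text{if $p\in S$ and $p+k\notin S$},
\]
and $u_p|S\rangle=0$ otherwise. We call this the \textbf{move} from $p$, and say that it makes one \textbf{jump} over each particle in $(p,p+k)$. Set
\begin{align*}
H(x)&=\cdots(1+xu_1)(1+xu_0)(1+xu_{-1})\cdots,\\
E(x)&=\cdots(1+xu_{-1})(1+xu_0)(1+xu_1)\cdots,
\end{align*}
and write $H^*,E^*$ for the transposes.

In an $H$-step the moves are made from bottom to top. In each color the old rows $r_1>r_2>\cdots$ and the new rows $r'_1>r_2'>\cdots$ satisfy $r_1'\ge r_1>r_2'\ge r_2>\cdots$. In an $E$-step the moves are made from top to bottom, so each particle moves at most once. In both cases a nonzero matrix entry equals $x^{\#\text{moves}}q^{\#\text{jumps}}$. The same formulas define the operators on finite subsets of $\Z$.

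In terms of partitions, $u_p$ adds a $k$-ribbon with weight $q^{\mathrm{spin}}$. We use the following relations, which go back to \cite{KMS,LLT}.

\begin{thm}[{\cite[Sections 4 and 5]{Lam}}]\label{thm:lam}
On Maya diagrams, $H(x)H(y)=H(y)H(x)$ and
\[
H^*(y)H(x)=\prod_{j=0}^{k-1}(1-t^jxy)^{-1}\,H(x)H^*(y).
\]
\end{thm}

Since $u_p^2=0$, we have $E(x)=H(-x)^{-1}$. Hence $E$ commutes with $H$, and
\begin{equation}\label{eq:dual}
H^*(y)E(x)=\prod_{j=0}^{k-1}(1+t^jxy)\,E(x)H^*(y).
\end{equation}
These are identities of power series with nonnegative coefficients. They therefore hold for positive $x,y$ whenever the scalar factor converges. Note also that $H^*$ and $E^*$ fix $|\Omega\rangle$. Define
\[
f_a=H(1)^a|\Omega\rangle,\qquad g_b=E(\alpha)^b|\Omega\rangle,\qquad Z_{a,b}=\langle g_b,f_a\rangle=\prod_{j=0}^{k-1}(1+t^j\alpha)^{ab},
\]
and the probability measure $\mu_{a,b}(S)=f_a(S)g_b(S)/Z_{a,b}$.

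\subsection{Relating Maya diagrams and $k$-tilings}

Given a $k$-tiling, let $S^\sigma$ contain $kr+c$ if the square of slice $\sigma$ in row $r$ lies below the diamond, or is covered in $T_c$ by type I or IV. By \cite{BCC} and \cite[Section 2.3]{CGK}, this is a bijection onto the sequences $\Omega=S^0,S^1,\dots,S^{2m}=\Omega$ in which $S^{2j-1}$ is reached from $S^{2j-2}$ by an $E$-step and from $S^{2j}$ by an $H$-step.

In the $E$-step, a particle of the diamond that moves is a domino of type IV, and one that stays is a domino of type I. In the $H$-step, a move into row $r$ is a domino of type II whose gray square is in row $r$ of slice $2j$.

\begin{prop}\label{prop:slices}
Under $\PP_{t,\alpha}$, the diagram $S^{2j-1}$ has law $\mu_{m-j+1,j}$ and $S^{2j}$ has law $\mu_{m-j,j}$. For $j\ge1$, a gray square of slice $2j$ lies in the north polar region of $T_c$ if and only if its row exceeds $\rho_c(S^{2j-1})$.
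\end{prop}

\begin{proof}
Let $e_>$ and $e_<$ count the jumps over particles of larger and of smaller color in all the $E$-steps. Define $h_>$ and $h_<$ in the same way for the $H$-steps.

In an $E$-step, a move from row $r$ jumps over a particle of larger color exactly when that particle stays in row $r$. So $e_>$ counts the coupled pairs $(\mathrm{IV},\mathrm I)$. In an $H$-step, a move into row $r$ jumps over a particle of smaller color $c$ exactly when $kr+c$ is occupied at the start or has just been moved into. This says that the domino of color $c$ at that gray square is not of type III. So $h_<$ counts the other coupled pairs, and $\cp=e_>+h_<$.

Now count the pairs of particles, in rows at least $-m-1$, in which the higher particle has the smaller color. A jump over a larger color raises this number by one, and a jump over a smaller color lowers it by one. The sequence returns to $\Omega$, so $e_>-e_<=h_>-h_<$. The total number of jumps is therefore $2\cp$, and
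\[
t^{\cp(\bm T)}\alpha^{v(\bm T)}=\prod_{j=1}^m\langle S^{2j}|H^*(1)|S^{2j-1}\rangle\langle S^{2j-1}|E(\alpha)|S^{2j-2}\rangle .
\]
The marginals follow from \eqref{eq:dual}. Finally, the gray squares of slice $2j$ not covered by type III are the sites visited during the $H$-step. The highest of these is the top particle of $S^{2j-1}$.
\end{proof}

It is convenient to reorder the steps. A \textbf{chain} is a sequence $\bm S=(S_0,\dots,S_{a+b})$ of positive weight
\[
\wt(\bm S)=\prod_{n=1}^a\langle S_n|H(1)|S_{n-1}\rangle\prod_{n=a+1}^{a+b}\langle S_n|E^*(\alpha)|S_{n-1}\rangle .
\]
The \textbf{random chain} goes from $\Omega$ to $\Omega$ and has probability $\wt(\bm S)/Z_{a,b}$. By \eqref{eq:dual}, its term $S_n$ has law $\mu_{a_n,b_n}$, where
\[
a_n=\min(n,a),\qquad b_n=\min(b,a+b-n).
\]
Each particle rises until time $a$ and then falls, and always stays below row $b$. In particular, the law of $\rho_c$ under $\mu_{a,b}$ is stochastically increasing in $a$ and in $b$.

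\subsection{Adding test paths}

If $t\le1$, fix a color $c$ and call a single site of color $c$ a \textbf{cluster}. If $t>1$, a cluster is a set of $k$ sites, one of each color. In both cases a cluster $Q$ has $\kappa$ sites. Let $\Sigma(Q)$ be the sum of their rows, and let $\Delta(Q)$ be the difference between the largest and the smallest row. For $z>0$ set $\bar z=t^{1-\kappa}/z$ and
\[
\chi(Q)=\prod_{\{p,p'\}\subset Q}q^{-\lfloor|p-p'|/k\rfloor},\qquad\psi_z(Q)=(q^{\kappa-1}z)^{\Sigma(Q)}\chi(Q).
\]
Thus $\psi_z\psi_{\bar z}=\chi^2$. Also define
\[
A(z)=\prod_{j=0}^{\kappa-1}\Big(1-\frac1{t^jz}\Big)^{-1},\qquad B(z)=\prod_{j=0}^{\kappa-1}(1+\alpha t^jz),\qquad\Phi(z)=\frac{B(z)^b}{A(z)^a}.
\]
Then $zA'/A=-\kappa\gamma$ and $zB'/B=\kappa\beta$, so
\begin{equation}\label{eq:Phi}
\frac{\Phi(z')}{\Phi(z)}=\exp\Big(\kappa\int_z^{z'}\ell(a,b;u)\frac{du}u\Big).
\end{equation}
Let $|z\rangle=\sum_{Q\subset\Z_{>0}}\psi_z(Q)\,|\Omega\cup Q\rangle$.

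\begin{lem}\label{lem:eigen}
For $1<z<z'$ we have
\begin{equation}\label{eq:spiked}
\langle\bar z'|E^*(\alpha)^bH(1)^a|z\rangle=Z_{a,b}\,A(z')^aB(z)^b\prod_{j=0}^{\kappa-1}(1-t^{-j}z/z')^{-1}.
\end{equation}
Moreover, as functions on clusters,
\begin{equation}\label{eq:eigen}
\begin{aligned}
H^*(1)\psi_{\bar z}&=A(z)\psi_{\bar z},&\qquad E^*(\alpha)\psi_z&=B(z)\psi_z,\\
H(1)\psi_z&=A(z)\psi_z,&\qquad E(\alpha)\psi_{\bar z}&=B(z)\psi_{\bar z}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:source}
H^*(1)|\bar z\rangle=A(z)|\bar z\rangle,\quad E^*(\alpha)|z\rangle=B(z)|z\rangle,\quad\langle\bar z'|z\rangle=\prod_{j=0}^{\kappa-1}(1-t^{-j}z/z')^{-1}.
\end{equation}
If $\kappa=1$, only the extra particle can move down, and it makes no jumps. The three formulas are then immediate.

If $\kappa=k$, they follow from Theorem \ref{thm:lam} and \eqref{eq:dual} once we check that $|z\rangle=H(z)|\Z_{\le k}\rangle$. In this $H$-step only the particles at $1,\dots,k$ move. Consider two of them, ending at sites $p<p'$ in rows $r,r'$. They leapfrog over each other until the lower one stops, and the higher one then makes $\lfloor(p'-p)/k\rfloor$ further moves. So there are $r+r'-\lfloor(p'-p)/k\rfloor$ jumps between them. Summing over all pairs gives the weight $\psi_z$.

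Formula \eqref{eq:spiked} follows by moving $E^*$ past $H$ with the transpose of \eqref{eq:dual} and applying \eqref{eq:source}. The first line of \eqref{eq:eigen} is \eqref{eq:source} for clusters in $\Z_{>0}$, and it extends to all clusters by translation. The reflection $p\mapsto-p$ exchanges $H$ with $H^*$ and $E$ with $E^*$. Up to constant factors it also exchanges $\psi_z$ with $\psi_{\bar z}$. This gives the second line.
\end{proof}

The left side of \eqref{eq:spiked} is a sum over chains from $\Omega\cup Q_0$ to $\Omega\cup Q_{a+b}$. In such a chain, separate out the top particle of each color used by the clusters. This gives a chain $\bm Q$ of clusters and a chain $\bm S$ from $\Omega$ to $\Omega$. The weight of the original chain is
\[
\wt(\bm S)\wt(\bm Q)I(\bm S,\bm Q),\qquad I=q^J,
\]
where $J$ is the number of jumps between a particle of $\bm Q$ and a particle of $\bm S$, in either order. Set $I=0$ for pairs $(\bm S,\bm Q)$ that do not arise in this way. Dividing \eqref{eq:spiked} by $Z_{a,b}$, we obtain the following identity.

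\begin{prop}\label{prop:test}
Let $\bm S$ be the random chain and let $1<z<z'$. Then
\[
\sum_{\bm Q}\psi_z(Q_0)\wt(\bm Q)\psi_{\bar z'}(Q_{a+b})\,\EE\big[I(\bm S,\bm Q)\big]=A(z')^aB(z)^b\prod_{j=0}^{\kappa-1}(1-t^{-j}z/z')^{-1}.
\]
\end{prop}

\section{Comparing the colors}\label{sec:colors}

In this section $\PP(S)\propto f(S)g(S)$, where $f$ and $g$ are obtained from $|\Omega\rangle$ by applying finitely many operators $H(x)$ and $E(x)$ with $x>0$, and $\langle f,g\rangle<\infty$. We call such a measure \textbf{admissible}. Colors are read modulo $k$.

\subsection{Link vectors}

Fix a color $i$. The pairs $\{p,p+1\}$ with $p\equiv i\pmod k$ are called \textbf{cells}. A cell is in state $0$ or $2$ if it holds that many particles. A half-filled cell has sign $+$ if its particle is at $p$, and sign $-$ if it is at $p+1$. Two diagrams are in the same \textbf{class} if they differ only in the signs of their half-filled cells.

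Choose a class and join its half-filled cells by noncrossing arcs. At most one cell may be left unmatched, and it must not lie under an arc. The associated \textbf{link vector} is the sum of the diagrams of the class in which each arc has ends of opposite signs and the unmatched cell has sign $+$. Each diagram is weighted by a factor $q$ for every arc whose right end has sign $+$.

\begin{lem}\label{lem:link}
The vectors $f$ and $g$ are nonnegative combinations of link vectors.
\end{lem}

\begin{proof}
The diagram $\Omega$ has at most one half-filled cell, of sign $+$, so $|\Omega\rangle$ is a link vector. If $p\not\equiv i,i+1$, then $(p,p+k)$ contains one whole cell and meets no other. So $u_p$ maps a link vector to a nonnegative multiple of one.

The remaining factors of $H$ and $E$ occur in adjacent pairs $u_p,u_{p+1}$ with $p\equiv i$. Such a pair acts on two consecutive cells. The products $u_pu_{p+1}$ and $u_{p+1}u_p$ send the state $(2,0)$ to a multiple of $(0,2)$ and kill all other states. Up to a power of $q$ depending only on the class, $u_p+u_{p+1}$ acts by
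\begin{gather*}
(\pm,0)\mapsto(0,\pm),\qquad(2,\pm)\mapsto q\,(\pm,2),\qquad(2,0)\mapsto(+,-)+q\,(-,+),\\
(+,-)\mapsto(0,2),\qquad(-,+)\mapsto q\,(0,2),
\end{gather*}
and kills all other states.

The first line slides a half-filled cell or creates an arc. The second line caps two adjacent half-filled cells, with the same weight as an arc between them. If they were joined by an arc, that arc is removed and we gain a factor $1+q^2$. If they were ends of two different arcs, those arcs are merged. In that case two of the three weights involved (the cap and the two arcs) multiply to $q$, and the third is the weight of the merged arc. If one of the two cells was unmatched, the partner of the other becomes unmatched with sign $+$, again with a factor $q$. In every case we get a multiple of a link vector.
\end{proof}

For $x\in\Z$, let $D$ be the sum of the signs of the half-filled cells contained in $(x,\infty)$.

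\begin{prop}\label{prop:loops}
Let $\PP$ be admissible and $d\ge1$. If $t<1$, then $\PP(D>d)\le t^d$. If $t>1$, then for every union $\mathcal E$ of classes,
\[
\PP(\mathcal E,\ D=-d)\le t^{-d}\,\PP(\mathcal E,\ D=d).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:link}, $\PP$ is a mixture of measures proportional to $w(S)w'(S)$, where $w,w'$ are link vectors of the same class. It suffices to treat one such measure.

Draw the arcs of $w$ as semicircles above the real line and those of $w'$ below it. Attach a vertical ray to the unmatched cell of each, if there is one. We get disjoint simple closed curves and at most one infinite curve. Read the sign $+$ as an upward crossing of the line. A diagram in the support is then an orientation of the closed curves, with the infinite curve running from bottom to top. Its weight has a factor $q$ for each semicircle traversed counterclockwise.

A simple closed curve turns by $\pm2\pi$. So its counterclockwise orientation has $q^2=t$ times the weight of its clockwise orientation, and different curves are oriented independently. A closed curve contributes to $D$ its winding number about the cut at $x$. The infinite curve contributes a constant $\theta\in\{0,1\}$. Hence
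\[
D=\theta+\xi_1+\dots+\xi_n,
\]
where the $\xi_j$ are independent signs, equal to $+1$ with probability $t/(1+t)$.

Since $\EE[t^{-\xi_j}]=1$, Markov's inequality gives the first claim. For the second, compare the probabilities that $\sum\xi_j$ equals $-d-\theta$ and $d-\theta$. The powers of $t$ differ by a factor $t^{-d}$. The first binomial coefficient is at most the second, because $|d+\theta|\ge|d-\theta|$.
\end{proof}

\subsection{Height functions}

Let $h_c(x)$ be the number of particles of color $c$ in $(x,\infty)$, and let $h(x)=(h_1(x),\dots,h_k(x))$.

\begin{cor}\label{cor:balance}
If $t\ne1$ and $\PP$ is admissible, then for all $x\in\Z$ and integers $d\ge1$,
\[
\PP\big(\max_ch_c(x)-\min_ch_c(x)>(k-1)d\big)\le k\min(t,1/t)^d .
\]
\end{cor}

\begin{proof}
We have $h_i(x)-h_{i+1}(x)\in\{D-1,D\}$. So Proposition \ref{prop:loops} gives $\PP(h_{i+1}-h_i>d)\le t^{-d}$ if $t>1$, and $\PP(h_i-h_{i+1}>d)\le t^d$ if $t<1$. This holds for all $k$ values of $i$, including $i=k$. Any color can be reached from any other in at most $k-1$ steps around the cycle, in either direction. A union bound finishes the proof.
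\end{proof}

Theorem \ref{thm:colors} follows from this corollary and Proposition \ref{prop:slices}, by taking $x=kr$.

For $t>1$ more is true. Let $Q(S)$ be the cluster formed by the top particle of each color in $S$.

\begin{cor}\label{cor:bound}
Let $t>1$ and let $\PP$ be admissible. There is a constant $C$ depending only on $k$ such that for all integers $n,M\ge1$,
\[
\PP\big(\Delta(Q(S))>Cn^2,\ \max_c\rho_c(S)\le M\big)\le CMt^{-n}.
\]
\end{cor}

\begin{proof}
Fix $x$. For a nonconstant vector $\bm h\in\Z^k$, let $G_n(\bm h)$ be the event that $[x-n,x+n]$ contains no particle and $h(x)=\bm h$. Choose $i$ with $d=h_{i+1}-h_i\ge1$, and let $\bm h'$ be $\bm h$ with these two entries exchanged.

Let $\mathcal E$ be the union of the classes, for this $i$, that meet $G_n(\bm h)$. Within a class each particle shifts by at most one site. So on $\mathcal E$ the interval $[x-n+1,x+n-1]$ is empty and no occupied cell straddles the cut at $x$. Moreover the sum $h_i(x)+h_{i+1}(x)$ and the other entries of $h(x)$ are fixed, and $D=h_i(x)-h_{i+1}(x)$. Proposition \ref{prop:loops} therefore gives
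\[
\PP(G_n(\bm h))\le\PP(\mathcal E,\ D=-d)\le t^{-1}\PP(G_{n-1}(\bm h')).
\]
Iterate this $n$ times and sum over $\bm h$. The final vector is always a permutation of $\bm h$, so
\begin{equation}\label{eq:gap}
\PP\big([x-n,x+n]\text{ is empty and }h(x)\text{ is not constant}\big)\le k!\,t^{-n}.
\end{equation}

Let $p_-$ and $p_+$ be the lowest and highest sites of $Q(S)$. If $\max_c\rho_c\le M$, both lie in $(-k,k(M+1)]$. Discard the event in \eqref{eq:gap}, and that in Corollary \ref{cor:balance} with $d=n$, for every $x$ in this range. One entry of $h(p_-)$ is zero, so at most $k^2n$ particles lie above $p_-$. For $p_-\le x<p_+$ the vector $h(x)$ is not constant, so $x$ is within distance $n$ of a particle. Hence $p_+-p_-\le(k^2n+1)(2n+1)$.
\end{proof}

\section{The case $t\le1$}\label{sec:small}

Here $\kappa=1$ and $0\le I\le1$. We obtain an upper bound by continuing Proposition \ref{prop:test} past the point $z'=z$.

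\begin{prop}\label{prop:small}
Let $t\le1$, $a,b\ge1$ and $1<z'<z$. For every color $c$ and integer $s\ge0$,
\[
\mu_{a,b}(\rho_c\ge s)\le\frac1{z/z'-1}\exp\int_{z'}^z\big(\ell(a,b;u)-s\big)\frac{du}u .
\]
\end{prop}

\begin{proof}
Use a test particle of color $c$, and let $r_n$ be its row at time $n$. By \eqref{eq:eigen},
\begin{equation}\label{eq:free}
\sum_{\bm Q:\ r_a=s}z^{r_0}\wt(\bm Q)(z')^{-r_{a+b}}=A(z)^aB(z')^b(z/z')^s .
\end{equation}
Let $R_s$ be the same sum with the extra factor $1-\EE[I(\bm S,\bm Q)]\ge0$. Since $I=0$ when $r_a<0$, Proposition \ref{prop:test} gives
\begin{equation}\label{eq:rains}
\sum_{s\ge0}R_s=\frac{A(z)^aB(z')^b-A(z')^aB(z)^b}{1-z/z'}\qquad\text{for }1<z<z'.
\end{equation}

Fix $z>1$. Each $R_s$ is $(z')^{-s}$ times a polynomial in $z'$ of degree at most $b$. If $s>2b$ and $r_0>b$, the test particle stays above row $b$, and so $I=1$. Hence for $s>2b$,
\[
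|R_s|\le|z'|^{-s}B(|z'|)^b\sum_{r_0\le b}z^{r_0}\binom{s-r_0+a-1}{a-1}.
\]
The last sum is a polynomial in $s$. So the left side of \eqref{eq:rains} is analytic in $|z'|>1$. The right side is analytic there too, and therefore \eqref{eq:rains} also holds for $1<z'<z$.

If $\rho_c(S_a)\ge s=r_a$, then $I=0$. So $R_s$ is at least $\mu_{a,b}(\rho_c\ge s)$ times \eqref{eq:free}. Keeping only this term in \eqref{eq:rains} gives
\[
\mu_{a,b}(\rho_c\ge s)\,(z/z')^s\le\frac{\Phi(z)/\Phi(z')-1}{z/z'-1}.
\]
Now apply \eqref{eq:Phi}.
\end{proof}

\section{The case $t>1$}\label{sec:large}

Now $\kappa=k$, and $I$ can exceed $1$, so the previous argument fails. Instead we confine the interaction with the top cluster to a single step. Let $\hat S=(S\setminus Q(S))+k$. This is $S$ with its top cluster removed and the remaining particles raised by one row.

\begin{lem}\label{lem:row}
Fix $z>0$. Let $S$ be reachable from $\Omega$ by moves, and write $\Sigma=\Sigma(Q(S))$ and $\Delta=\Delta(Q(S))$. Then for every diagram $M$,
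\[
\langle S|H(z)|M\rangle\le C^{\Delta+1}(q^{k-1}z)^{\Sigma}\,\langle M|H(\bar z)|\hat S\rangle .
\]
\end{lem}

\begin{proof}
Suppose the left side is nonzero. In a given color, let $r'_1\ge r_1>r_2'\ge r_2>\cdots$ be the rows of $S$ and $M$. The rows of $\hat S$ are $r'_{j+1}+1$, so $M$ is reached from $\hat S$ by an $H$-step.

Let $R$ and $\hat R$ be the sets of starting sites of the moves in the steps $M\to S$ and $\hat S\to M$. In the given color they consist of the rows in $[r_j,r_j')$ and in $(r'_{j+1},r_j)$ respectively. So $S$, $R$ and $\hat R$ partition the sites of that color up to its top particle. In particular $|R|+|\hat R|=\Sigma+k$.

A move in an $H$-step jumps over a site exactly when that site is occupied at the start or has just been moved into. The numbers of jumps in the two steps are therefore
\[
J=\sum_{p<p'<p+k}\one_R(p)\,\one_{S\cup R}(p'),\qquad
\hat J=\sum_{p<p'<p+k}\one_{(S\setminus Q(S))\cup\hat R}(p)\,\one_{\hat R}(p').
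\]
In the second sum, the move starts at $p'$ and jumps over $p+k$.

If $p$ and $p'$ both lie below $Q(S)$, the two summands are $\one_R(p)(1-\one_{\hat R}(p'))$ and $(1-\one_R(p))\one_{\hat R}(p')$. Their difference is $\one_R(p)-\one_{\hat R}(p')$. If both lie above $Q(S)$, all these quantities vanish. There are $O(\Delta+1)$ other pairs. Hence
\[
J-\hat J=(k-1)(|R|-|\hat R|)+O(\Delta+1).
\]
Since $\bar z=q^{-2(k-1)}/z$, this gives $z^{|R|}q^J\le C^{\Delta+1}(q^{k-1}z)^{|R|+|\hat R|}\,\bar z^{|\hat R|}q^{\hat J}$, which is the claim.
\end{proof}

\begin{prop}\label{prop:large}
Let $t>1$ and fix $1<z<z'$. For every $n$, uniformly in $a,b\le m$ and in $s$,
\[
\mu_{a,b}\big(\max_c\rho_c\ge s\big)\le O(m^{-n})+\exp\Big(C\log^4m+k\int_z^{z'}\big(\ell(a,b;u)-s\big)\frac{du}u\Big).
\]
\end{prop}

\begin{proof}
Let $\tilde f=H(z)f_a$ and $\tilde g=H(\bar z')g_b$, and let $\tilde\mu\propto\tilde f\tilde g$. This measure is admissible, and $\langle\tilde f,\tilde g\rangle$ equals \eqref{eq:spiked}.

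We first claim that $\max_c\rho_c$ is stochastically larger under $\tilde\mu$ than under $\mu_{a,b}$. Give the pair $(M,S)$ the weight $f_a(M)\langle S|H(z)|M\rangle g_b(S)$. Since $g_b$ is an eigenvector of $H^*(z)$, the diagram $M$ has law $\mu_{a,b}$. The diagram $S$ has law proportional to $\tilde fg_b$, and it is obtained from $M$ by moving particles up. In the same way, $\tilde f$ is an eigenvector of $H^*(\bar z')$, which lets us replace $g_b$ by $\tilde g$. This proves the claim.

Next let $|S|$ be the number of moves from $\Omega$ to $S$, and fix $1<\theta<z'/z$. Multiplying $\tilde g(S)$ by $\theta^{|S|}$ replaces $\alpha$ by $\theta\alpha$ and $z'$ by $z'/\theta$. So by \eqref{eq:spiked} the expectation of $\theta^{|S|}$ under $\tilde\mu$ is at most $e^{Cm^2}$. Since $\rho_c(S)<|S|$, we have $\max_c\rho_c\le m^3$ with overwhelming probability. Corollary \ref{cor:bound}, with its parameter $n$ equal to $\lceil\log^2m\rceil$, then gives $\Delta(Q(S))\le C\log^4m$ with overwhelming probability.

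Finally, $H^*(\bar z)f_a=A(z)^af_a$ and $H^*(z')g_b=B(z')^bg_b$. So Lemma \ref{lem:row} gives
\begin{align*}
\tilde f(S)&\le C^{\Delta+1}(q^{k-1}z)^{\Sigma}A(z)^af_a(\hat S),\\
\tilde g(S)&\le C^{\Delta+1}(q^{k-1}z')^{-\Sigma}B(z')^bg_b(\hat S).
\end{align*}
Multiplying these and dividing by \eqref{eq:spiked}, we get
\[
\tilde\mu(S)\le C^{\Delta+1}(z/z')^\Sigma\,\frac{\Phi(z')}{\Phi(z)}\,\mu_{a,b}(\hat S).
\]
The diagram $S$ is determined by $\hat S$ and $Q(S)$, and there are polynomially many clusters with rows in $[-1,m^3]$. If $\max_c\rho_c\ge s$, then $\Sigma\ge k(s-\Delta)$. Summing over $S$ and using \eqref{eq:Phi} completes the proof.
\end{proof}

\section{The arctic curves}\label{sec:arctic}

From now on $t>0$ is arbitrary. Applying Proposition \ref{prop:small} or \ref{prop:large} on a short interval ending at $z$ gives the following.

\begin{cor}\label{cor:upper}
Fix $z>1$ and $\epsilon>0$. Uniformly in $0\le a,b\le m$, under $\mu_{a,b}$ we have $\max_c\rho_c\le\ell(a,b;z)+\epsilon m$ with overwhelming probability.
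\end{cor}

We also need the shape of the function $\ell$.

\begin{lem}\label{lem:L}
Let $a,b>0$. If $b\le\alpha a$, then $L(a,b)=b$. If $b>\alpha a$, then the infimum in \eqref{eq:L} is attained at the unique critical point of $\ell(a,b;\cdot)$ in $(1,\infty)$. The function $L$ is continuous on $(0,\infty)^2$.
\end{lem}

\begin{proof}
Term by term, $-z^2\gamma'(z)$ decreases from $\infty$ to $\frac1\kappa\sum_jt^{-j}$, and $z^2\beta'(z)$ increases to $\frac1{\alpha\kappa}\sum_jt^{-j}$. So $-\gamma'/\beta'$ decreases strictly from $\infty$ to $\alpha$. Also $\ell(a,b;z)\to b$ as $z\to\infty$. This gives the first two claims. The function $L$ is finite and concave, hence continuous.
\end{proof}

Solving $a\gamma'+b\beta'=0$ and $a+b=1$, with $y=\ell(a,b;z)$ and $x=y+a-b$, gives the parametrization \eqref{eq:param}.

\subsection{The lower bound}

If the top particles were too low, there would be room for a test cluster above them. Its weight would then exceed the total allowed by Proposition \ref{prop:test}.

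\begin{prop}\label{prop:lower}
Fix $\mathsf a,\mathsf b\in(0,1]$ with $\mathsf b>\alpha\mathsf a$, a color $c$, and $\delta>0$. Let $a=\lfloor\mathsf am\rfloor$ and $b=\lfloor\mathsf bm\rfloor$. Then under $\mu_{a,b}$ we have $\rho_c\ge L(a,b)-4\delta m$ with overwhelming probability.
\end{prop}

\begin{proof}
Let $z_0$ minimize $\ell(\mathsf a,\mathsf b;\cdot)$, and put $\ell_n=\ell(a_n,b_n;z_0)$. Then $\ell_a\ge L(a,b)$ and $|\ell_n-\ell_{n-1}|\le C$. Let $\bm S$ be the random chain. If $t\le1$, we use a test particle of color $c$.

\smallskip
\emph{Step 1: the chain away from time $a$.} Choose $\eta>0$ so that, for large $m$,
\begin{equation}\label{eq:window}
\ell_n\ge\ell_a-\delta m\qquad\text{whenever }|n-a|\le\eta m+1 .
\end{equation}
Since $z_0$ is a critical point, for small $\zeta>0$ we have $\ell(a,b;z_0\pm\zeta)\le\ell_a+C\zeta^2m+O(1)$. For $n\le a-\eta m$ it follows that
\[
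\ell(a_n,b_n;z_0-\zeta)\le\ell_n+C\zeta^2m+O(1)-\eta m\big(\gamma(z_0-\zeta)-\gamma(z_0)\big).
\]
For $n\ge a+\eta m$ the same holds at $z_0+\zeta$, with $\beta(z_0+\zeta)-\beta(z_0)$ in the last term. These two differences are positive and of order $\zeta$, because $\gamma'<0<\beta'$. Fix $\zeta$ small and apply Corollary \ref{cor:upper} at $z_0\pm\zeta$. We find $0<\epsilon<\delta/3$ such that, with overwhelming probability,
\begin{equation}\label{eq:outside}
\max_{c'}\rho_{c'}(S_n)\le\ell_n-4\epsilon m\qquad\text{whenever }|n-a|\ge\eta m .
\end{equation}

\smallskip
\emph{Step 2: a random cluster.} Define a Markov chain $\bm Q$ of clusters, independent of $\bm S$. All sites of $Q_0$ lie in one row $s$, chosen uniformly among the integers in $[\ell_0-2\epsilon m,\ell_0-\epsilon m]$. The transition probabilities are
\[
\frac{\langle Q'|H(1)|Q\rangle\,\psi_{\bar z_0}(Q')}{A(z_0)\,\psi_{\bar z_0}(Q)}\quad\text{for the first $a$ steps},\qquad
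\frac{\langle Q'|E^*(\alpha)|Q\rangle\,\psi_{\bar z_0}(Q')}{B(z_0)\,\psi_{\bar z_0}(Q)}\quad\text{for the last $b$ steps}.
\]
They sum to one by \eqref{eq:eigen}.

Apply \eqref{eq:eigen} at $z_0/\theta$. Whatever the current state, the increment of $\Sigma$ has generating function $A(z_0/\theta)/A(z_0)$ in the first phase and $B(z_0/\theta)/B(z_0)$ in the second. So the increments are independent and have bounded variance. Their means are $\kappa\gamma(z_0)$ and $-\kappa\beta(z_0)$, that is, $\kappa(\ell_n-\ell_{n-1})$. By Kolmogorov's inequality, with probability tending to $1$,
\[
\Sigma(Q_n)/\kappa=s+\ell_n-\ell_0+o(m)\qquad\text{for all }n .
\]

Suppose $t>1$. By \eqref{eq:eigen}, the measure $\psi_{z_0}\psi_{\bar z_0}=\chi^2$ is invariant under both kinds of step. Since $\chi(Q_0)=1$, this gives
\[
\PP(Q_n=Q)\le\chi(Q)^2\le t^{1-\Delta(Q)}.
\]
There are at most $Cm(\Delta+1)^k$ clusters with a given value of $\Delta$ and with $|\Sigma|\le Cm$. So with probability tending to $1$ we also have $\Delta(Q_n)\le\log^2m$ for all $n$.

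For every $t$ we conclude that the event
\[
\mathcal G=\{\text{for all $n$, every site of $Q_n$ has row at least }\ell_n-3\epsilon m\}
\]
has probability tending to $1$.

\smallskip
\emph{Step 3: $\EE[I]$ is small.} Take $z'=z_0$ and $z<z_0$ in Proposition \ref{prop:test}, and keep only the chains that start as in Step 2. For these chains,
\[
\psi_z(Q_0)\wt(\bm Q)\psi_{\bar z_0}(Q_{a+b})=(z/z_0)^{\kappa s}A(z_0)^aB(z_0)^b\,\PP(\bm Q\mid Q_0).
\]
Since $s\le\ell_0-\epsilon m=b\beta(z_0)-\epsilon m$, we obtain
\[
\EE\big[I(\bm S,\bm Q)\big]\le C\exp\Big(\kappa\int_z^{z_0}\big(b\beta(z_0)-b\beta(u)-\epsilon m\big)\frac{du}u\Big).
\]
Fixing $z$ close enough to $z_0$ gives
\begin{equation}\label{eq:Ismall}
\EE\big[I(\bm S,\bm Q)\big]\le Ce^{-m/C}.
\end{equation}

\smallskip
\emph{Step 4: $I$ is not small when color $c$ is low.} Let $\mathcal B$ be the event that $\rho_c(S_a)<\ell_a-4\delta m$, that \eqref{eq:outside} holds, and that in addition:
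\begin{itemize}
\item if $t>1$, no particle of $S_a$ lies above row $\ell_a-3\delta m$;
\item if $t<1$, at most $k^2\log^2m$ particles of $S_a$ lie above row $\ell_a-3\delta m$.
\end{itemize}
By Corollaries \ref{cor:bound} and \ref{cor:balance}, the additional condition follows from the first condition outside an event of probability $O(m^{-n})$ for every $n$. So it is enough to show that $\PP(\mathcal B)$ is exponentially small.

Work on $\mathcal B\cap\mathcal G$. In the steps covered by \eqref{eq:outside}, the cluster is far above all of $\bm S$. In the other steps it stays above row $\ell_a-2\delta m$, by \eqref{eq:window}. Recall that every particle of $\bm S$ is at its highest at time $a$. So in each color that it uses, the cluster always stays far above the particles of $\bm S$, and $I=q^J$. If $t>1$ then $J=0$, and if $t=1$ then $q=1$. In both cases $I=1$.

If $t<1$, only the particles in the second bullet can contribute to $J$. Each of them rises and then falls, and stays below row $b$. So above row $\ell_a-3\delta m$ they visit at most $Cm\log^2m$ pairs (step, row) in total. Each jump requires the test particle to come within one row of such a pair during that step, and each pair accounts for a bounded number of jumps. The increments of the test particle have bounded mean absolute value and are independent of $s$, which is uniform on about $\epsilon m$ values. So it visits a given row in a given step with probability at most $C/m$. Hence $\EE[J\one_{\mathcal G}\mid\bm S]\le C\log^2m$ on $\mathcal B$.

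By Markov's inequality, in all cases $\EE[I\mid\bm S]\ge e^{-C\log^2m}$ on $\mathcal B$ for large $m$. Together with \eqref{eq:Ismall}, this gives $\PP(\mathcal B)\le Ce^{C\log^2m-m/C}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\epsilon>0$. We claim that, uniformly in $a,b\in[\epsilon m,m]$ and for every color $c$,
\begin{equation}\label{eq:edge}
|\rho_c-L(a,b)|\le\epsilon m\qquad\text{with overwhelming probability under }\mu_{a,b}.
\end{equation}
By continuity and compactness, finitely many values of $z$ approximate the infimum in \eqref{eq:L} to within $\epsilon m/2$ on this whole range. So the upper bound follows from Corollary \ref{cor:upper}.

For the lower bound, recall that $\rho_c$ is stochastically increasing in $a$ and $b$. By Lemma \ref{lem:L}, $L$ is continuous, and it does not depend on $a$ once $a\ge b/\alpha$. We can therefore choose finitely many points $(\mathsf a,\mathsf b)$ with $\mathsf b>\alpha\mathsf a$ such that each $(a,b)$ in our range satisfies
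\[
a\ge\mathsf am,\qquad b\ge\mathsf bm,\qquad mL(\mathsf a,\mathsf b)\ge L(a,b)-\epsilon m/2
\]
for one of them. Proposition \ref{prop:lower} now gives \eqref{eq:edge}.

A gray square at scaled position $(x,y)\in K$ lies in row $ym+O(1)$, on a slice $2j$ with $j=\frac{1-x+y}2m+O(1)$. By Proposition \ref{prop:slices}, it belongs to the north polar region of $T_c$ exactly when its row exceeds $\rho_c(S^{2j-1})$, and $S^{2j-1}$ has law $\mu_{m-j+1,j}$. On $K$, both $j/m$ and $1-j/m$ are bounded away from zero, and so is
\[
\Big|y-L\Big(\frac{1+x-y}2,\frac{1-x+y}2\Big)\Big|.
\]
So \eqref{eq:edge} and a union bound over $j$ prove the theorem for the north region. Lemma \ref{lem:sym} gives the other three. \qed

\begin{remark}
Let $\alpha=1$ and $t\to0$. From \eqref{eq:L},
\[
L_{1/t,1}(a,b)\to\tfrac1k\big(L_{1,1}(a,b)+(k-1)b\big),\qquad L_{1/t,t^{k-1}}(a,b)\to\tfrac1kL_{1,1}(a,b).
\]
These limits give the east and south ellipses of \cite[Theorem 1.4]{CGK}. The boundary of the south region also acquires a straight segment ending at the west corner. The north arc is unchanged, and the west region shrinks to a point. The fourth ellipse in that theorem borders a herringbone pattern rather than a polar region.
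\end{remark}

\section{Conclusion and open questions}\label{sec:open}

Take $\alpha=1$ and $t<1$. The four arcs of Theorem \ref{thm:main} meet in pairs on the northeast, southeast and southwest sides of the diamond. On the northwest side they do not meet. The north arc ends at height $\frac12$ and the west arc ends at height $t^{k-1}/(1+t^{k-1})$. This is the side on which cusps are seen in simulations.

\begin{problem}
Compute the cusps between these two points. By Theorem \ref{thm:colors}, any feature of a limit shape is the same for all colors. A test path in a cusp would cross paths of all the other colors, so the eigenfunctions of Lemma \ref{lem:eigen} do not apply to it.
\end{problem}

\begin{problem}
Prove that the height function has a limit shape between the polar regions, and describe it.
\end{problem}

\begin{problem}
Find the fluctuations of the four arcs. For $t\le1$, taking $z$ and $z'$ at distance $m^{-1/3}$ from $z_0$ in Proposition \ref{prop:small} gives $\rho_c\le L(a,b)+O(m^{1/3}\log m)$ with probability tending to $1$. We have no lower bound on this scale.
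\end{problem}

\end{document}
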